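\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tL}{\widetilde{\Delta}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
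\newcommand{\osp}{\mathfrak{osp}(m|2n)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The Joseph ideal of $\osp$ and the symmetries of the super Laplace operator in every superdimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The harmonic polynomials on $\mR^{m-2|2n}$ carry a representation of $\osp$. Coulembier, Somberg and Sou\v{c}ek identified its annihilator with a Joseph-like ideal when $m-2n>2$. We define this ideal for every value of $m-2n$ and prove that it equals the annihilator if and only if $m\ge3$. For $m\ge5$ we show that it is primitive and list the ideals containing it. We also prove analogues of the uniqueness theorems of Garfinkle and Joseph, with minimal multiplicity in place of complete primality. Finally, for $m\ge5$, we prove that every symmetry of the super Laplace operator, or of any of its powers, comes from the enveloping algebra. For the Laplace operator itself this remains true for $m=3$ and is false for $m=4$.
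\end{abstract}

\noindent\textbf{MSC 2020:} 17B35, 16S32, 58C50, 58J70

\noindent\textbf{Keywords:} Joseph ideal, orthosymplectic superalgebra, higher symmetries, conformal Killing tensors, Cartan product

\tableofcontents

\section{Introduction}

For $m\ge5$, the annihilator in $\cU(\mathfrak{so}(m))$ of the harmonic functions on $\mR^{m-2}$ is generated by quadratic elements. Outside type A it is the Joseph ideal, the only completely prime primitive ideal whose associated variety is the closure of the minimal nilpotent orbit \cite{Jo,GS}. Garfinkle \cite{Ga} characterized it by the quadratic part of its graded ideal. Eastwood \cite{Ea} proved that the quotient by this ideal is the full algebra of symmetries of the Laplace operator, see also \cite{LSS}. Powers of the Laplace operator are treated in \cite{EL,GoS,Mi,LS2}.

Coulembier, Somberg and Sou\v{c}ek \cite{CSS} began the corresponding theory for $\mg=\osp$, with $m>4$ and $n>1$. Put $M=m-2n$. For $M\notin\{1,2\}$ they defined an ideal $\fJ^1\subset\cU(\mg)$ and showed that it annihilates the space $\cH$ of harmonic polynomials on $\mR^{m-2|2n}$. For $M>2$ they obtained a characterization of Garfinkle's type and deduced that $\fJ^1=\Ann\cH$. The bound enters through an identity for the Cartan powers of $\mg$, which they prove by separating Casimir eigenvalues. They left open the range $M\le2$ and, for every $M$, the question whether $\cU(\mg)$ accounts for all symmetries of the super Laplace operator. The same bound reappears in the work of Barbier and Frahm \cite[Theorem 6.4]{BF}, and completeness of the symmetries is recorded as an expectation in \cite{CD}. We know of no later progress on either question. (The super-Laplacians of \cite{HL} are different operators.)

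We settle both questions. Definition \ref{defJ} gives an ideal $\fJ$ for every $M$, equal to $\fJ^1$ where the latter is defined. None of the following results restricts $M$.
\begin{itemize}
\item The equality $\Ann\cH=\fJ$ holds if and only if $m\ge3$ (Theorem \ref{thmAnn}).
\item For $m\ge5$ the ideal $\fJ$ is primitive. It is maximal unless $M\in\{4,2,0,\dots\}$, in which case exactly one proper ideal lies above it (Theorem \ref{thmIdeals}).
\item For $m\ge5$ and $n\ge1$, Garfinkle's characterization holds (Theorem \ref{thmGar}). Moreover, among the prime ideals attached to the minimal orbit of $\mathfrak{so}(m)$, $\fJ$ is the only one with the smallest possible multiplicity $2^{4n}$ (Theorem \ref{thmJos}).
\item For $m\ge5$, all symmetries of every power $\Delta^r$ come from $\cU(\mg)$ (Theorem \ref{thmSym}), and we find all ideals of the symmetry algebra (Theorem \ref{thmPow}). In particular the symmetry algebra of $\Delta$ is $\cU(\mg)/\fJ$. Among $m\ge3$, this last statement fails exactly for $m=4$ (Theorem \ref{thmLow}).
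\end{itemize}

The proofs use no complete reducibility for $\mg$. We work instead with the group $SL_2$ which is Howe dual to $\mg$ in the ambient Weyl--Clifford algebra. For $n=0$, the description of the Joseph ideal by reduction with respect to this group is well known \cite{LS1,Va}. We observe that passing from the ambient space to $\mR^{m-2|2n}$ is an instance of the transfer principle of invariant theory \cite{Gr}. It applies once five explicit elements form a regular sequence. That condition can be tested after setting the odd variables to zero, so it depends on $m$ alone.

Section \ref{secPre} introduces the ideal and the representations. Section \ref{secGraded} identifies the graded algebra defined by the quadratic relations. In Section \ref{secCartan} we deduce the identity for Cartan powers of $\mg$, and we show that its extension to arbitrary representations, asked about in \cite[Section 4]{CSS}, is false. The results on $\fJ$ are proved in Section \ref{secJoseph} and those on symmetries in Section \ref{secSym}.

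\section{Preliminaries and Conventions}\label{secPre}

The ground field is $\mC$ and $0\in\mN$. Brackets, symmetric powers $S^k$ and exterior powers $\Lambda^k$ are taken in the super sense. Formulas are written for homogeneous vectors.

Let $V=\mC^{m|2n}$, with $m\ge2$ and $n\ge0$, carry a non-degenerate even supersymmetric form $(\cdot,\cdot)$. Choose bases with $(e^i,e_j)=\delta_{ij}$. The tensor $\sum_ie_i\otimes e^i$ is supersymmetric and $\sum_i(e_i,e^i)=M$. The Lie superalgebra $\mg=\mathfrak{osp}(V)\cong\Lambda^2V$ is spanned by the maps
\[L(a,b):\ c\mapsto a\,(b,c)-(-1)^{|a||b|}b\,(a,c).\]
We write $\cU=\cU(\mg)$, with its usual filtration $\cU_k$. Ideals are two-sided. An ideal of $\cU$ is stable under $G_0=SO(m)\times Sp(2n)$, whose element $(1,-1)$ acts by parity. It is therefore $\mZ_2$-graded and stable under $\ad\mg$.

Fix even isotropic vectors $e_\pm$ with $(e_+,e_-)=1$, and let $W\cong\mC^{m-2|2n}$ be their orthogonal complement. Put $H=L(e_-,e_+)$, and for $a\in W$ put $T_a=L(e_+,a)$ and $K_a=L(e_-,a)$. Together with $\mathfrak{osp}(W)$ these span $\mg$. We have $[T_a,T_b]=[K_a,K_b]=0$ and
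\begin{equation}\label{comm}
[H,T_a]=-T_a,\qquad[H,K_a]=K_a,\qquad[T_a,K_b]=(a,b)H-L(a,b).
\end{equation}
If $m\ge4$, fix a second such pair $f_\pm\in W$, with orthogonal complement $W'$ in $W$. We give $e_+,f_+$ the weights $\epsilon_1,\epsilon_2$. Then $v=T_{f_+}$ is a root vector for $\epsilon_1+\epsilon_2$, which is the highest root of the positive system used for $\fJ^1$ in \cite{CSS}.

Define $\mg$-module morphisms $P:\Lambda^4V\to\cU_2$ and $Q:S^2V\to\cU_2$ by
\begin{align*}
P(a_1,a_2,a_3,a_4)&=\frac18\sum_{\tau\in\mathfrak S_4}\pm L(a_{\tau1},a_{\tau2})L(a_{\tau3},a_{\tau4}),\\
Q(a,b)&=\frac12\sum_i\Big(L(a,e_i)L(e^i,b)+(-1)^{|a||b|}L(b,e_i)L(e^i,a)\Big),
\end{align*}
where $\pm$ is the sign of $\tau$ times the Koszul sign.

\begin{definition}\label{defJ}
The Joseph ideal $\fJ\subset\cU$ is generated by all elements $P(a,b,c,d)$ and $Q(a,b)+\frac{M-4}2(a,b)$. The span of their leading terms is denoted by $E\subset S^2\mg$, and $A=\bigoplus_kA_k=S(\mg)/(E)$.
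\end{definition}

\begin{remark}\label{remCompare}
In the notation of \cite[Section 3]{CSS}, $E=\mathrm{Im}\,q\oplus\phi(S^2V)$. For $M\notin\{1,2\}$ this is the complement of the Cartan product in $S^2\mg$, and $\fJ^1$ is generated by the elements $X+\frac{M-4}{4(M-1)}\langle X\rangle$ with $X\in E$. The invariant form $\langle\cdot\rangle$ vanishes on $\mathrm{Im}\,q$ and equals $\frac12(M-1)\mathrm{tr}\,t$ on $\phi(t)$, while the image of $\phi(t)$ in $\cU$ is $\frac14Q(t)$. Hence $\fJ^1=\fJ$.
\end{remark}

The algebra $\tD$ of polynomial differential operators on the ambient space is generated by elements $x_a,\partial_a$, linear in $a\in V$, with $[x_a,x_b]=[\partial_a,\partial_b]=0$ and $[\partial_a,x_b]=(a,b)$. Put
\[\tL=\sum_i\partial_{e_i}\partial_{e^i},\qquad\tR^2=\sum_ix_{e_i}x_{e^i},\qquad\tE=\sum_ix_{e_i}\partial_{e^i}.\]
The elements $\tL$, $\tR^2$ and $\tE+M/2$ span a Lie algebra $\ms\cong\mathfrak{sl}(2)$. Its adjoint action integrates to an action of $SL_2$ on $\tD$, in which each pair $x_a,\partial_a$ spans a standard representation. The formula
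\[\rho(L(a,b))=x_a\partial_b-(-1)^{|a||b|}x_b\partial_a\]
defines an algebra morphism $\rho:\cU\to\tD^{SL_2}$.

The same objects for $W$ are written $\cD,\Delta,R^2,\mE$. With $u_1=x_{e_+}$, $u_2=\partial_{e_+}$, $w_1=x_{e_-}$ and $w_2=\partial_{e_-}$ we have
\begin{equation}\label{split}
\tL=\Delta+2u_2w_2,\qquad\tR^2=R^2+2u_1w_1,\qquad\tE=\mE+u_1w_2+u_2w_1-1.
\end{equation}
The subalgebra $\mC[u]=\mC[u_1,u_2]$ is commutative and stable under $SL_2$.

\begin{lemma}\label{lemRel}
We have $\rho\circ P=0$ and
\begin{equation}\label{eqQ}
\rho(Q(a,b))+\tfrac{M-4}2(a,b)=(x_a\partial_b+\partial_ax_b)\big(\tE+\tfrac M2\big)-x_ax_b\tL-\partial_a\partial_b\tR^2.
\end{equation}
\end{lemma}
\begin{proof}
After extending scalars to a Grassmann algebra, it suffices to treat even arguments \cite{DM}. Each term of $x_a\partial_bx_c\partial_d=x_ax_c\partial_b\partial_d+(b,c)x_a\partial_d$ is symmetric in two arguments, so $\rho\circ P=0$. Multiplying out gives
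\begin{align*}
\sum_i\rho\big(L(a,e_i)L(e^i,b)\big)={}&x_a\tE\partial_b+x_b\tE\partial_a+(M-2)x_a\partial_b\\
&+(a,b)\tE-x_ax_b\tL-\tR^2\partial_a\partial_b.
\end{align*}
Now symmetrize in $a,b$, and substitute $\tE\partial_b=\partial_b(\tE-1)$ and
$\tR^2\partial_a\partial_b=\partial_a\partial_b\tR^2-2(x_a\partial_b+\partial_ax_b)$.
\end{proof}

For $r\ge1$, the algebra of symmetries of $\Delta^r$ with polynomial coefficients is
\[\cS_r=\{D\in\cD\mid\Delta^rD\in\cD\Delta^r\}/\cD\Delta^r.\]
It acts on the space $\cH^{(r)}$ of polynomials killed by $\Delta^r$, and $\cH=\cH^{(1)}$. The endomorphisms of the left $\cD$-module $\cD/\cD\Delta^r$ are the right multiplications by elements of $\cS_r$.

Let $F$ be the simple $\ms$-module of dimension $r$, and let $0\ne\xi\in F$ satisfy $\tR^2\xi=0$. Then $(\tE+M/2)\xi=(r-1)\xi$, and $\xi,\tL\xi,\dots,\tL^{r-1}\xi$ is a basis of $F$. Put $Y_r=\tD\otimes_{\cU(\ms)}F$. For any left $\mC[u]$-module $Y$ we write
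\[\overline Y=Y/\big((u_1-1)Y+u_2Y\big).\]
The next lemma is an algebraic form of the ambient construction.

\begin{lemma}\label{lemAmb}
The map $D\mapsto\overline{D\otimes\xi}$ identifies $\cD/\cD\Delta^r$ with $\overline{Y_r}$, and left multiplication by $\tL$ induces left multiplication by $\Delta$. The formula $\pi_r(X)=\overline{\rho(X)\otimes\xi}$ defines an algebra morphism $\pi_r:\cU\to\cS_r$. It agrees with $\rho$ on $\mathfrak{osp}(W)$ and, with $\kappa_r=M/2-r-1$,
\begin{equation}\label{eqPi}
\pi_r(T_a)=\partial_a,\qquad\pi_r(H)=\mE+\kappa_r,\qquad\pi_r(K_a)=x_a(\mE+\kappa_r)-\tfrac12R^2\partial_a.
\end{equation}
Moreover $\pi_1(\fJ)=0$.
\end{lemma}
\begin{proof}
The $(\cD,\tD)$-bimodule $\tD/((u_1-1)\tD+u_2\tD)$ is free over $\cD$ on the monomials in $w_1,w_2$. By \eqref{split}, right multiplication by $\tR^2$ and by $\tE$ agrees with multiplication by $2w_1$ and by $w_2$, up to terms of lower degree in $w$. So the classes of $\tR^{2i}(\tE+M/2)^j$ form another basis. Also $\bar1\cdot\tL=\Delta\cdot\bar1$. By the PBW theorem the bimodule is therefore $\cD\otimes_{\mC[t]}\cU(\ms)$, where $t$ acts as $\Delta$ on $\cD$ and as $\tL$ on $\cU(\ms)$. Tensoring with $F\cong\mC[t]/(t^r)$ gives the identification. The claim on $\tL$ holds because $\tL-\Delta\in u_2\tD$.

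As $\rho(X)$ commutes with $\ms$, the map $D\otimes f\mapsto D\rho(X)\otimes f$ is an endomorphism of the $\tD$-module $Y_r$. It induces right multiplication by $\pi_r(X)$ on $\cD/\cD\Delta^r$. Hence $\pi_r$ is an algebra morphism to $\cS_r$. The two equations for $\xi$ give
\[\overline{w_1\otimes\xi}=-R^2/2,\qquad\overline{w_2\otimes\xi}=-(\mE+\kappa_r+1),\]
from which \eqref{eqPi} follows. Finally $Y_1=\tD/\tD\ms$, so Lemma \ref{lemRel} gives $\pi_1(\fJ)=0$.
\end{proof}

For $r=1$, equation \eqref{eqPi} is the representation on $\cH$ from \cite[Section 5.2]{CSS}.

\section{The graded algebra of the quadratic relations}\label{secGraded}

Filter $\tD$ by total degree in the generators. The graded algebra $\tS=S(V\otimes\mC^2)$ is freely generated by the $x_a$ and the leading terms $p_a$ of the $\partial_a$. We keep the names $u_i,w_i$ in $\tS$, and we let $\Sigma$ be the corresponding algebra for $W$. The leading terms of $\ms$ are spanned by the three elements
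\[\mu=\big(x^2+2u_1w_1,\ \ x\cdot p+u_1w_2+u_2w_1,\ \ p^2+2u_2w_2\big),\]
where $x^2,\,x\cdot p,\,p^2\in\Sigma$. Put
\[B=\tS/(\mu),\qquad C=\Sigma/(p^2).\]
The element $\delta=\tL/2$ of $\ms$ acts by the derivation $x_a\mapsto p_a$, $p_a\mapsto0$. We write $C^\delta$ for its kernel in $C$.

If $m\ge3$, then $p^2$ is not a zero divisor. So $C$, graded by degree in $p$, is the graded space of $\cD/\cD\Delta$ for the filtration by order. The degree $k$ part of $C^\delta$ consists of the superconformal Killing tensor fields of valence $k$, as defined in \cite[Section 7]{CSS}, that have polynomial coefficients.

\begin{theorem}\label{thmGraded}
If $m\ge3$, sending $X\in\mg$ to the first order symbol of $\pi_1(X)$ defines an injective morphism of graded algebras $A\to C^\delta$. If $m\ge5$, it is an isomorphism.
\end{theorem}

The proof needs three lemmas.

\begin{lemma}\label{lemInv}
Let $E_P\subset E$ be the span of the leading terms of the values of $P$. The leading terms of $\rho$ induce isomorphisms $S(\mg)/(E_P)\cong\tS^{SL_2}$ and $A\cong B^{SL_2}$. Furthermore $\rho(\cU)=\tD^{SL_2}$.
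\end{lemma}
\begin{proof}
For an ordinary vector space $V$, the fundamental theorems for $SL_2$ \cite{We} state that
\[S(V\otimes\mC^2)^{SL_2}=S(\Lambda^2V)/(\Lambda^4V),\]
where $\Lambda^4V$ is the space of Pl\"ucker relations. Applied to $V\oplus\mC$, they also show that the module of covariants $(S(V\otimes\mC^2)\otimes S^2\mC^2)^{SL_2}$ is generated by its part $S^2V$ of degree two. Both statements assert the exactness of sequences of polynomial functors. In characteristic zero, such sequences come from exact sequences of representations of symmetric groups. They therefore stay exact on superspaces. This gives the first isomorphism.

Taking $SL_2$-invariants is exact, so $\rho(\cU)=\tD^{SL_2}$ follows by induction on the degree. The span of $\mu$ is a copy of $S^2\mC^2$. Hence the invariants in the ideal $(\mu)$ are generated by the images of the covariants of degree two. These images are the leading terms of \eqref{eqQ}, which gives $A\cong B^{SL_2}$.
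\end{proof}

\begin{lemma}\label{lemFree}
If $m\ge3$, then $\tS$ is a free module over the polynomial ring in the four elements $u_1,\mu$. If $m\ge5$, it is free over the polynomial ring in the five elements $u_1,u_2,\mu$, and there is a graded $SL_2$-submodule $Z\subset\tS$ for which multiplication $\mC[u]\otimes Z\otimes\mC[\mu]\to\tS$ is bijective.
\end{lemma}
\begin{proof}
First set the odd variables to zero. Then $\mu$ cuts out the pairs $(x,p)\in V_{\bar0}^2$ which span an isotropic subspace. In a non-degenerate quadratic space of dimension $l\ge3$, the form is non-zero on each hyperplane, so the isotropic cone of a hyperplane has dimension $l-2$.

If also $u_1=0$, then $x$ lies in the cone of $e_+^\perp$. The locus $x\ne0$ has dimension $2(m-2)$, and the locus $x=0$ has dimension $m-1\le2m-4$. So $u_1,\mu$ cut out codimension four. If $u_1=u_2=0$, then $\mu$ cuts out the isotropic pairs in $W_{\bar0}$. For $l=m-2\ge3$ these have dimension $(l-1)+(l-2)=2l-3$. So $u_1,u_2,\mu$ cut out codimension five.

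In each case we have a homogeneous regular sequence in the polynomial ring of the even variables, and this ring is free over the subring which the sequence generates. Multiply a homogeneous basis by all monomials in the odd variables. Filtering by powers of the ideal of the odd variables shows that the result is a basis of $\tS$ over the original elements. By the graded Nakayama lemma, any graded complement of the ideal $(u_1,u_2,\mu)$ then generates $\tS$ freely. This ideal is $SL_2$-stable, so it has a stable graded complement $Z$.
\end{proof}

Part (2) of the next lemma is the transfer principle for $SL_2$, see \cite{Gr}.

\begin{lemma}\label{lemTransfer}
Let $Y$ be a rational $SL_2$-module with an equivariant action of $\mC[u]$. Then $\delta$ acts on $\overline Y$, and the natural map $Y^{SL_2}\to\overline Y^{\,\delta}$ is
\begin{enumerate}
\item[(1)] injective, if $u_1$ acts injectively on $Y$;
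\item[(2)] bijective, if $Y\cong\mC[u]\otimes Z$ equivariantly, for a rational $SL_2$-module $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The action descends because $\delta u_1=u_2$ and $\delta u_2=0$. Suppose that $y=(u_1-1)y_1+u_2y_2$ is invariant. Apply the element $g\in SL_2$ with $gu_1=u_1/\alpha$ and $gu_2=\alpha u_2-\beta u_1$. This gives the identity
\[y=(u_1/\alpha-1)\,gy_1+(\alpha u_2-\beta u_1)\,gy_2\]
in $Y[\alpha^{\pm1},\beta]$. Substituting $\alpha=u_1$ and $\beta=u_2$ shows that $y=0$ in $Y[u_1^{-1}]$, which proves (1).

For (2) we may take $Z$ simple. Then $\overline Y^{\,\delta}=Z^\delta$ has dimension one. So does $Y^{SL_2}$, since $\mC[u]$ contains each simple module exactly once. Now apply (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGraded}]
In $\overline B$ the relations $\mu$ become $w_1=-x^2/2$, $w_2=-x\cdot p$ and $p^2=0$. Thus $\overline B=C$, and the composite $A\cong B^{SL_2}\to C^\delta$ sends $X\in\mg$ to the symbol of $\pi_1(X)$. By Lemma \ref{lemFree}, $B$ is free over $\mC[u_1]$ for $m\ge3$, and $B\cong\mC[u]\otimes Z$ for $m\ge5$. Lemma \ref{lemTransfer} finishes the proof.
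\end{proof}

\section{The Cartan powers of the adjoint representation}\label{secCartan}

In this section $m\ge5$, except in Remark \ref{remCounter}. We identify $A$ with $C^\delta$ and write $p_\pm=p_{f_\pm}$, so that $v=p_+$. Let $C'=\mC[p]/(p^2)\subset C$ be the subalgebra of elements with constant coefficients. Since $W'$ contains an even unit vector, $p^2$ is monic in a variable other than $p_\pm$. Consequently
\begin{equation}\label{eqFree}
C\text{ and }C'\text{ are free modules over }\mC[p_+,p_-].
\end{equation}
In particular $v^k\ne0$ in $A$. The module $A_k$ need not be simple, but it always has a simple socle.

\begin{lemma}\label{lemSocle}
Every non-zero $\mathfrak{osp}(W)$-submodule of $C'_k$ contains $p_+^k$. Every non-zero $\mg$-submodule of $A_k$ contains $v^k$.
\end{lemma}
\begin{proof}
By \eqref{eqFree}, $C'$ embeds in $C'[p_+^{-1}]=\mC[p_+^{\pm1}]\otimes S(W')$. For $a\in W'$, the element $L(f_+,a)$ acts there as the derivation with $p_+\mapsto0$ and $p_b\mapsto(a,b)p_+$ for $b\in W'$. Repeated application of these derivations takes any non-zero element of degree $k$ to a non-zero multiple of $p_+^k$.

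The $T_a$ act on $A\subset C$ as the partial derivatives in $x$. So a non-zero submodule of $A_k$ meets $C'_k$, and the first statement applies.
\end{proof}

\begin{corollary}\label{corCofinite}
A $G_0$-stable ideal of $S(\mg)$ which contains $E_P$ and a power of $v$ has finite codimension. In particular, so does every non-zero graded $\mg$-stable ideal of $A$.
\end{corollary}
\begin{proof}
The $SO(m)$-conjugates of $v$ span the simple Lie algebra $\mathfrak{so}(m)$, and they are nilpotent in the quotient. If $a$ or $b$ is odd, then $L(a,b)$ is already nilpotent in $S(\mg)/(E_P)\subset\tS$, since it lies in the ideal of the odd variables. So the quotient is a supercommutative algebra generated by finitely many homogeneous nilpotent elements. The second statement now follows from Lemma \ref{lemSocle}.
\end{proof}

The following identity is proved in \cite[Section 4]{CSS} for $M>2$.

\begin{theorem}\label{thmCartan}
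Let $m\ge5$ and $\beta_k=\cU\cdot v^{\otimes k}\subset\otimes^k\mg$. Then $\beta_k\cong A_k^*$, and
\[\beta_k=(\beta_{k-1}\otimes\mg)\cap(\mg\otimes\beta_{k-1})\qquad\text{for }k>2.\]
\end{theorem}
\begin{proof}
Let $N_k$ be the kernel of $\otimes^k\mg\to A_k$. The vector $v^{\otimes k}$ spans its weight space and is not in $N_k$. By Lemma \ref{lemSocle}, $N_k$ is the largest submodule not containing $v^{\otimes k}$.

The supertrace on $V$ gives a non-degenerate invariant form on $\otimes^k\mg$. A submodule is orthogonal to $\beta_k$ exactly when $-k(\epsilon_1+\epsilon_2)$ is not one of its weights. By Weyl group symmetry, this means that it does not contain $v^{\otimes k}$. Hence $N_k=\beta_k^\perp$. As $A$ is defined by quadratic relations, $N_k=N_{k-1}\otimes\mg+\mg\otimes N_{k-1}$ for $k>2$. Take orthogonal complements.
\end{proof}

\begin{remark}\label{remCounter}
In \cite[Section 4]{CSS} it is asked whether this identity holds for the highest weight vector of any finite dimensional simple module over a semisimple Lie superalgebra. It fails for the natural representation of $\mathfrak{osp}(2|4)$, with highest weight vector $e_+$. Indeed $K_aK_be_+=-(a,b)e_-$. For a symplectic basis of $W$ with $(a_1,a_2)=(a_3,a_4)=1$ this gives
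\[K_{a_1}K_{a_2}K_{a_3}K_{a_4}\,e_+^{\otimes2}=2e_-^{\otimes2}.\]
So $e_-^{\otimes3}$ lies in $(\cU e_+^{\otimes2}\otimes V)\cap(V\otimes\cU e_+^{\otimes2})$. Its $H$-eigenvalue is $3$. Since the four $K_{a_i}$ anticommute, the eigenvalues of $H$ on $\cU e_+^{\otimes3}$ are at most $-3+4=1$.
\end{remark}

\section{The Joseph ideal for $\osp$}\label{secJoseph}

\subsection{The representation on harmonic polynomials}

\begin{lemma}\label{lemCauchy}
Let $m\ge3$. A differential operator $D$ with polynomial or smooth coefficients which kills $\cH^{(r)}$ has the form $D'\Delta^r$, with $D'$ of the same kind.
\end{lemma}
\begin{proof}
Choose an even coordinate $t$ with $\Delta=\pm\partial_t^2+\Delta'$. Modulo left multiples of $\Delta^r$ we may write $D=\sum_{j<2r}D_j\partial_t^j$, where the $D_j$ do not involve $\partial_t$. Prescribe arbitrary polynomials $g_j=\partial_t^jf|_{t=t_0}$ for $j<2r$. The equation $\Delta^rf=0$ then determines $f$ as a power series in $t-t_0$. This series is a polynomial, because $\Delta^r$ is homogeneous with constant coefficients. So $\sum_jD_j|_{t=t_0}\,g_j=0$ for all $g_j$ and $t_0$, and every $D_j$ vanishes.
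\end{proof}

\begin{theorem}\label{thmAnn}
For all $m\ge3$ and $n\ge0$ we have $\Ann\cH=\ker\pi_1=\fJ$ and $\gr\fJ=(E)$. For $m=2$ the annihilator of $\cH$ is strictly larger than $\fJ$.
\end{theorem}
\begin{proof}
Let $m\ge3$. Since $\pi_1(\fJ)=0$, we have graded maps
\begin{equation}\label{eqGr}
A\twoheadrightarrow\gr(\cU/\fJ)\longrightarrow\gr(\cD/\cD\Delta)=C.
\end{equation}
Their composite is injective by Theorem \ref{thmGraded}. So the first map is bijective and the second is injective. This gives $\gr\fJ=(E)$ and $\ker\pi_1=\fJ$. Lemma \ref{lemCauchy} gives $\Ann\cH=\ker\pi_1$.

Let $m=2$. The eigenvalues of $H$ on $\cH$ lie in $[-n-1,n-1]$ and include $-n-1$. So $\Ann\cH$ is not stable under the automorphism which exchanges $e_+$ and $e_-$, as this sends $H$ to $-H$. The ideal $\fJ$ is stable under it.
\end{proof}

For $q\in\mN$, consider the generalized Verma module generated by a vector $\eta$ with $T_a\eta=0$, $\mathfrak{osp}(W)\eta=0$ and $H\eta=-q\eta$. Let $\cL_q$ be its unique simple quotient. This is the module $K^{m|2n}_{q\epsilon_1}$ of \cite{CSS}.

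\begin{theorem}\label{thmIdeals}
Let $m\ge5$. The ideal $\fJ$ is primitive. If $M\notin4-2\mN$, it is maximal. If $M=4-2q$ with $q\in\mN$, then $\cL_q$ is finite dimensional, and $\Ann\cL_q$ is the only proper ideal strictly containing $\fJ$.
\end{theorem}
\begin{proof}
\emph{Step 1.} If $\fK\supsetneq\fJ$, then $\gr\fK/(E)$ is a non-zero graded $\mg$-stable ideal of $A$. By Corollary \ref{corCofinite}, $\fK$ has finite codimension.

\emph{Step 2.} Let $N\ne0$ be a finite dimensional $\cU/\fJ$-module. The element $H\in\mathfrak{so}(m)$ acts diagonalizably, with real eigenvalues and trace zero. Let $\eta$ be an eigenvector for the smallest eigenvalue $\kappa\le0$. Then $T_a\eta=0$. From \eqref{comm} we obtain, for $a,b\in W$,
\begin{align}
P(e_-,e_+,a,b)&=(H-1)L(a,b)-K_aT_b+(-1)^{|a||b|}K_bT_a,\label{eqP2}\\
Q(e_+,e_-)+\tfrac{M-4}2&=(H-1)(H-\kappa_1)-\textstyle\sum_iK_{e_i}T_{e^i},\label{eqQ2}
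\end{align}
where the sum runs over dual bases of $W$. Since $\kappa\ne1$, equation \eqref{eqP2} gives $\mathfrak{osp}(W)\eta=0$. The coroot $H-L(f_+,f_-)$ of $\mathfrak{so}(m)$ then acts on $\eta$ by $\kappa$, so $\kappa=-q$ with $q\in\mN$.

\emph{Step 3.} Equation \eqref{eqQ2} gives $\kappa=\kappa_1$, that is, $M=4-2q$.

\emph{Step 4.} Thus $-q$ is the smallest eigenvalue of $H$ on every non-zero finite dimensional $\cU/\fJ$-module. Applied to quotients of $N$, this shows that the $(-q)$-eigenspace generates $N$. The $(-q)$-eigenspace of $\cU\eta$ is $\mC\eta$, so every non-zero submodule of $\cU\eta$ contains $\eta$. Hence $\cU\eta\cong\cL_q$, and $N$ is a direct sum of copies of $\cL_q$. Taking $N=\cU/\fK$, we find that a proper ideal $\fK\supsetneq\fJ$ can exist only if $\kappa_1=-q$, and that it then equals $\Ann\cL_q$.

\emph{Step 5.} For an even isotropic $f\in W$, the polynomial $x_f^j$ is harmonic and
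\[K_f\,x_f^j=(j+\kappa_1)x_f^{j+1}.\]
If $\kappa_1=-q$, then $K_f^{q+1}\cdot1=0$. The $K_a$ supercommute and $W_{\bar0}$ is spanned by isotropic vectors. So $\cU\cdot1\subset\cH$ is finite dimensional, and it is $\cL_q$ by Step 4.

For arbitrary $M$ we also have $T_{f_-}x_{f_+}^{j+1}=(j+1)x_{f_+}^j$. So the $x_{f_+}^j$ with $j>-\kappa_1$ all generate the same submodule. In a simple quotient of this submodule they are non-zero and have distinct $H$-eigenvalues. That simple module is infinite dimensional, so its annihilator is $\fJ$ by Step 1.
\end{proof}

\begin{remark}
It follows that, for $m\ge5$, every $\cU/\fJ$-module which is not a sum of finite dimensional modules has annihilator exactly $\fJ$. This covers the infinite dimensional simple subquotients of $\cH$. It also turns the inclusion in \cite[Theorem 6.4]{BF} into an equality for $m\ge5$ and $M\le0$.
\end{remark}

\subsection{Two characterizations of the ideal}

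We first extend Garfinkle's theorem. By Lemma \ref{lemSocle}, $E$ is the largest submodule of $S^2\mg$ not containing $v^2$. So for $M\notin\{1,2\}$ it is the only complement of the Cartan product, and the theorem below contains the characterization in \cite[Section 5.1]{CSS}. As in \cite{BJ,ESS,CSS}, the constant term is fixed by reducing a cubic element in two ways.

\begin{theorem}\label{thmGar}
Let $m\ge5$ and $n\ge1$. If an ideal $\fK\subset\cU$ has infinite codimension and $E\subset\gr\fK$, then $\fK=\fJ$.
\end{theorem}
\begin{proof}
Corollary \ref{corCofinite} gives $\gr\fK=(E)$, so $\fK\cap\cU_1=0$. Hence there are unique $\mg$-module morphisms $\psi:\Lambda^4V\to\cU_1$ and $\chi:S^2V\to\cU_1$ such that $P-\psi$ and $Q-\chi$ take values in $\fK$. Here $\cU_1=\mC\oplus\mg$.

The subspace $\Lambda^4V_{\bar1}$ is the ordinary fourth symmetric power of $\mC^{2n}$. This simple $\mathfrak{sp}(2n)$-module does not occur in $\cU_1$, so $\psi$ kills it. For orthonormal even vectors $a_i$ and odd vectors $\theta,\theta'$ we have
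\[L(a_{j+1},\theta')\,(a_1\wedge\dots\wedge a_j\wedge\theta^{4-j})=\pm(4-j)(\theta',\theta)\,a_1\wedge\dots\wedge a_{j+1}\wedge\theta^{3-j}.\]
Thus $\Lambda^4V_{\bar1}$ generates $\Lambda^4V$, and $\psi=0$.

In $S^2V=S^2V_{\bar0}\oplus V_{\bar0}V_{\bar1}\oplus S^2V_{\bar1}$, the outer summands share no $\mg_{\bar0}$-constituent with $\mg$. The middle summand lies in the submodule generated by the first. So $\chi$ takes values in $\mC$. Since $V$ is simple, $\chi(a,b)=\lambda(a,b)$ for some $\lambda\in\mC$. It remains to show that $\lambda$ equals $\lambda_0=-(M-4)/2$.

For orthonormal even vectors $a,b,c$, put
\[X=L(a,b)Q(c,c)+L(b,c)Q(a,c)+L(c,a)Q(b,c)-\sum_iP(a,b,c,e_i)L(e^i,c).\]
The leading term of $P(a,b,c,d)$ is $L(a,b)L(c,d)+L(b,c)L(a,d)+L(c,a)L(b,d)$, and that of $Q(a,c)$ is $\sum_iL(a,e_i)L(e^i,c)$. So the cubic terms cancel and $X\in\cU_2$. Clearly $X-\lambda L(a,b)\in\fK$ and $X-\lambda_0L(a,b)\in\fJ\cap\cU_2$. By Theorem \ref{thmAnn}, $\fJ\cap\cU_2$ is the span of the generators of $\fJ$, which lies in $\fK+\mC$. Hence $(\lambda-\lambda_0)L(a,b)\in\fK+\mC$, and this forces $\lambda=\lambda_0$. Now $\fJ\subset\fK$, and the two graded ideals agree.
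\end{proof}

Joseph's characterization cannot be copied literally, because odd root vectors of square zero prevent $\fJ$ from being completely prime. We replace this condition by one on multiplicity. For an ideal $\fK$, the algebra $S(\mg)/\gr\fK$ is a finitely generated $S(\mg_{\bar0})$-module. Its support in $\mg_{\bar0}^*$ is the \emph{associated variety} of $\fK$. When this variety is irreducible, the length of the module at its generic point is the \emph{multiplicity} of $\fK$. Let $\cO\subset\mathfrak{so}(m)^*\subset\mg_{\bar0}^*$ be the minimal nilpotent orbit of $\mathfrak{so}(m)$, so that $\overline\cO=\cO\cup\{0\}$.

For Lie algebras, multiplicities along the minimal orbit are studied through $W$-algebras in \cite{Pr}; see \cite{ZS} for minimal $W$-superalgebras. Our argument is an elementary form of microlocalization to $\cO$.

\begin{lemma}\label{lemHartogs}
Let $m\ge5$ and $j\ge1$. Every morphism of left $A$-modules $\varphi:A_{\ge j}\to A$ is right multiplication by a unique element of $A$.
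\end{lemma}
\begin{proof}
We have $p_-^j\varphi(p_+^j)=p_+^j\varphi(p_-^j)$. By \eqref{eqFree}, $\varphi(p_+^j)=p_+^jc$ for a unique $c\in C$. Applying $\delta$ gives $p_+^j\delta c=0$, so $c\in C^\delta=A$. For $y\in A_{\ge j}$ we get $p_+^j\varphi(y)=y\varphi(p_+^j)=p_+^jyc$, so $\varphi(y)=yc$.
\end{proof}

\begin{theorem}\label{thmJos}
Let $m\ge5$ and $n\ge1$. The ideal $\fJ$ has associated variety $\overline\cO$ and multiplicity $2^{4n}$. Every other prime ideal of $\cU$ with associated variety $\overline\cO$ has strictly larger multiplicity.
\end{theorem}
\begin{proof}
The generators of $A$ with an odd argument are nilpotent. Once they are set to zero, the equations $E$ describe the skew matrices of size $m$ with rank at most two and square zero. So the support of $A$ is $\overline\cO$.

On $C[p_+^{-1}]$ the derivation $\delta$ is locally nilpotent and $\delta(x_{f_+}/p_+)=1$. Therefore
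\[A[v^{-1}]=C[p_+^{-1}]^\delta\cong C[p_+^{-1}]/(x_{f_+}).\]
This is the tensor product of a localized polynomial ring with a Grassmann algebra on $4n$ generators. Its quotient by the nilradical is the coordinate ring of an open part of $\overline\cO$. Hence the multiplicity is $2^{4n}$.

Let $\fK$ be prime with associated variety $\overline\cO$. The ideal $\gr\fK+(E)$ vanishes on $\cO$, so it has infinite codimension. Corollary \ref{corCofinite} gives $\gr\fK\subset(E)$. Thus the multiplicity of $\fK$ is at least $2^{4n}$. Suppose that equality holds. The support of $(E)/\gr\fK$ is then a proper closed $G_0$-stable subset of $\overline\cO$, so this module is finite dimensional.

Put $\cB=\cU/\fK$, and let $\cB_j$ be the image of $\cU_j$. The surjection $\gr\cB\to A$ is bijective in all degrees above some $j_0\ge0$. For $k\in\mZ$ define
\[\cB'_k=\{b\in\cB\mid\cB_jb\subset\cB_{j+k}\text{ for all large }j\}.\]
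Then $\cB_k\subset\cB'_k$ and $\cB'_k\cB'_l\subset\cB'_{k+l}$. For large $j$, right multiplication by $b\in\cB'_k$ induces a morphism $A_{\ge j}\to A$ of degree $k$. By Lemma \ref{lemHartogs} it is given by an element $\sigma_k(b)\in A_k$. The map $\sigma_k$ has kernel $\cB'_{k-1}$, and it restricts to the natural surjection $\cB_k\to A_k$.

Since $A_k=0$ for $k<0$, the space $\mathfrak t=\cB'_{-1}=\cB'_{-2}=\cdots$ is an ideal. An element of $\mathfrak t\cap\cB_k$ with $k>j_0$ is killed by $\sigma_k$, so it lies in $\cB_{k-1}$. Hence $\mathfrak t\subset\cB_{j_0}$ is finite dimensional. Its left annihilator is an ideal of finite codimension in $\cB$, and is therefore non-zero. As $\cB$ is prime, $\mathfrak t=0$.

It follows that $\cB'_0=\cB_0$ and $\cB'_1=\cB_1$. If $X\in\cU_2$ has its leading term in $E$, then its image in $\cB$ is killed by $\sigma_2$, so it lies in $\cB_1$. This means that $E\subset\gr\fK$, and Theorem \ref{thmGar} gives $\fK=\fJ$.
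\end{proof}

\section{Symmetry algebras of the super Laplace operator and its powers}\label{secSym}

Choose a real form $\mR^{m-2}$ of $W_{\bar0}$, of any signature, and a non-empty connected open subset $\Omega$. Define $\cS_r(\Omega)$ in the same way as $\cS_r$, using operators with coefficients in $C^\infty(\Omega,\mC)\otimes\Lambda_{2n}$. Here $\Lambda_{2n}$ is the Grassmann algebra of the odd coordinates.

\begin{lemma}\label{lemSmooth}
If $m\ge5$, then $\cS_r(\Omega)=\cS_r$, and every superconformal Killing tensor field on $\Omega$ has polynomial coefficients.
\end{lemma}
\begin{proof}
Modulo left multiples of $\Delta^r$, an operator is an element of $C^\infty(\Omega)\otimes G$, where $G=\Lambda_{2n}\otimes\mC[p]/((p^2)^r)$. It is a symmetry when it is killed by left multiplication by $\Delta^r$. In the even coordinates $t_i$, this condition is a system $\Theta(\partial/\partial t)f=0$ with constant coefficients, where
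\[\Theta(\zeta)=\big((p_{\bar0}+\zeta)^2+\nu\big)^r\in\End G,\qquad\zeta\in\mC^{m-2}.\]
Here $p_{\bar0}$ denotes the even variables among the $p_a$. The operator $\nu$ is left multiplication by the odd-variable part of $\Delta$, so it is nilpotent and commutes with $p_{\bar0}$. The Killing equation has the same form, with $r=1$ and $\Theta(\zeta)=\zeta\cdot p_{\bar0}+\nu'$ for another such operator $\nu'$.

Filtered by degree in the odd variables, $G$ has quotients which are sums of copies of $\mC[p_{\bar0}]/((p_{\bar0}^2)^r)$. Since $m-2\ge3$, the polynomial $p_{\bar0}^2$ is irreducible. For $\zeta\ne0$ it divides neither $(p_{\bar0}+\zeta)^2$ nor $\zeta\cdot p_{\bar0}$. These therefore act injectively on $G$, and so does $\Theta(\zeta)$.

Restrict $\Theta$ to a finite dimensional subspace of $G$ containing the values of a solution $f$. We obtain a polynomial matrix whose maximal minors have no common zero outside the origin. The Nullstellensatz and Cramer's rule give polynomial matrices $\Xi_i$ and an integer $l$ with $\Xi_i(\zeta)\Theta(\zeta)=\zeta_i^l\,\mathrm{id}$. Hence $\partial^lf/\partial t_i^l=0$ for all $i$, and $f$ is a polynomial.
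\end{proof}

\begin{theorem}\label{thmSym}
Let $m\ge5$, $n\ge0$ and $r\ge1$. Then $\pi_r$ induces an isomorphism
\[\cU/\Ann\cH^{(r)}\cong\cS_r(\Omega).\]
In particular, the symmetry algebra of the super Laplace operator is $\cU/\fJ$. The superconformal Killing tensor fields of valence $k$ on $\Omega$ form the module $A_k\cong\beta_k^*$, and each of them is the symbol of a symmetry.
\end{theorem}
\begin{proof}
The statement on Killing tensor fields follows from Lemma \ref{lemSmooth} and Theorems \ref{thmGraded} and \ref{thmCartan}. The kernel of $\pi_r$ is given by Lemma \ref{lemCauchy} and, for $r=1$, by Theorem \ref{thmAnn}. It remains to prove that $\pi_r(\cU)=\cS_r$.

For $s\in\ms$ we have $s(D\otimes f)=[s,D]\otimes f+D\otimes sf$ in $Y_r$. So left multiplication makes $Y_r$ a rational $SL_2$-module, and the action of $\mC[u]$ is equivariant. Lift the space $Z$ of Lemma \ref{lemFree} to $\tD$, equivariantly and compatibly with the filtration. Multiplication $\mC[u]\otimes Z\otimes\cU(\ms)\to\tD$ is bijective, since its graded map is. Hence $Y_r\cong\mC[u]\otimes Z\otimes F$.

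Lemma \ref{lemTransfer}(2) now applies to $\Hom(F,Y_r)$ and gives
\[\Hom_\ms(F,Y_r)\ \cong\ \Hom(F,\overline{Y_r})^\delta\ \cong\ \cS_r.\]
The second isomorphism is evaluation at $\xi$. It holds by Lemma \ref{lemAmb}, because $F\cong\mC[\tL]/(\tL^r)$.

The map $\tD\to\Hom(F,Y_r)$ sending $D$ to $f\mapsto D\otimes f$ is equivariant. It is surjective, because $\cU(\ms)\to\End F$ is surjective. So it is surjective on invariants. As $\tD^{SL_2}=\rho(\cU)$ by Lemma \ref{lemInv}, every element of $\cS_r$ has the form $\overline{\rho(X)\otimes\xi}=\pi_r(X)$.
\end{proof}

Next we treat the two remaining dimensions in which $\Ann\cH=\fJ$.

\begin{theorem}\label{thmLow}
For every $n\ge0$, the injection $\cU/\fJ\to\cS_1(\Omega)$ is surjective if $m=3$ and is not surjective if $m=4$.
\end{theorem}
\begin{proof}
Let $\Delta_{\bar1}$ be the odd-variable part of $\Delta$, so that $\Delta_{\bar1}^n\ne0$ and $\Delta_{\bar1}^{n+1}=0$.

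If $m=3$, there is one even coordinate $t$, and smooth harmonic functions satisfy $\partial_t^{2n+2}f=0$. So they form the space $\cH$, which is finite dimensional. The algebra $\cS_1(\Omega)$ acts faithfully on it by Lemma \ref{lemCauchy}. By \eqref{eqQ2}, $\sum_iK_{e_i}T_{e^i}$ acts on harmonic polynomials of degree $k\ge1$ by $k(k-1+\kappa_1)$. This is non-zero since $\kappa_1\notin\mZ$, so $1$ generates $\cH$. Differentiation shows that each non-zero submodule contains $1$. Thus $\cH$ is simple, and $\cU\to\End\cH$ is surjective by Burnside's theorem.

If $m=4$, then $\Delta=2\partial_{f_+}\partial_{f_-}+\Delta_{\bar1}$. For $j\in\mN$, the operator $D_j=x_{f_+}^j\partial_{f_-}\Delta_{\bar1}^n$ satisfies
\[\Delta D_j=\partial_{f_-}x_{f_+}^j\Delta_{\bar1}^n\,\Delta,\]
so it is a symmetry of order $2n+1$. Filtering $C$ by degree in the odd variables gives the graded algebra $\Sigma/(p_+p_-)$. This shows that the symbols of the $D_j$ are linearly independent in $C$. By \eqref{eqGr}, the symbols of order $2n+1$ which come from $\cU$ form the finite dimensional space $A_{2n+1}$.
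\end{proof}

We end by extending Theorem \ref{thmIdeals} to all powers. For $n=0$, primitivity and the condition for a finite dimensional constituent of $\cH^{(r)}$ are due to Levasseur and Stafford \cite{LS2}.

\begin{theorem}\label{thmPow}
Let $m\ge5$ and $r\ge1$. The algebra $\cS_r$ is primitive. It is simple unless $M=2r+2-2q$ with $q\in\mN$. In that case it has exactly one non-zero proper ideal, and the quotient is $\End\cL_q$.
\end{theorem}
\begin{proof}
We follow the proof of Theorem \ref{thmIdeals}, with $\ker\pi_r$, $\kappa_r$ and $\cH^{(r)}$ in place of $\fJ$, $\kappa_1$ and $\cH$. Since $\pi_r\circ P=0$, only Steps 1 and 3 need new arguments.

\emph{Step 1.} Let $\mathfrak a$ be a non-zero ideal of $\cS_r$. Taking commutators with the $\partial_a$ gives a non-zero element of $\mathfrak a$ with constant coefficients, which we may take homogeneous. Multiplying by a power of $\Delta$ gives a non-zero element of $\Delta^{r-1}\mC[\partial]/(\Delta^r)\cong C'$. By Lemma \ref{lemSocle}, $\partial_{f_+}^k\Delta^{r-1}\in\mathfrak a$ for some $k$.

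The commutative algebra $\Gamma=\mC[u_1,u_2,x_{f_+},\partial_{f_+}]\subset\tD$ is the coordinate ring of the $2\times2$ matrices, with determinant $z=\rho(v)$. Let $\Pi=(\Gamma\otimes\End F)^{SL_2}$. An element $\sum\gamma\otimes\alpha$ of $\Pi$ acts on $Y_r$ by $D\otimes f\mapsto\sum D\gamma\otimes\alpha f$. Passing to $\overline{Y_r}$ gives an algebra anti-morphism $\Pi\to\cS_r$. It sends $z$ to $\partial_{f_+}$, and it sends the invariant
\[\omega=u_1^2\otimes\tL-2u_1u_2\otimes(\tE+M/2)+u_2^2\otimes\tR^2\]
to $\Delta$. The matrices $\mathrm{diag}(1,z)$ form a section for the action of $SL_2$ on $GL_2$. Restriction to them identifies $\Pi[z^{-1}]$ with $\mC[z^{\pm1}]\otimes\End F$, and $\omega$ with $1\otimes\tL$. Since $\tL^{r-1}\ne0$ on $F$, the element $z^k\omega^{r-1}$ generates the unit ideal of $\Pi[z^{-1}]$. So $\mathfrak a$ contains a power of $\pi_r(v)$. Corollary \ref{corCofinite}, applied to $\gr\pi_r^{-1}(\mathfrak a)$, shows that $\mathfrak a$ has finite codimension.

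\emph{Step 3.} Let $\eta$ and $\kappa=-q$ be as in Step 2. By \eqref{eqQ}, $\rho$ maps the Casimir element $\sum_iQ(e_i,e^i)$ into the centre of $\cU(\ms)$. So its image in $\cS_r$ is a scalar. By \eqref{comm}, it acts on $\eta$ by $2\kappa(\kappa-M+2)$. Comparison with $1\in\cH^{(r)}$ gives $\kappa=\kappa_r$ or $\kappa=M-2-\kappa_r$.

Suppose that the second equality holds, that is, $q+M/2=1-r$. The ambient polynomial $y=u_1^q$ satisfies the same relations as $\eta$, so $\cL_q$ is a quotient of both $\rho(\cU)y$ and $\cU\eta$. Moreover
\[\tL y=0,\qquad\tL\tR^{2r}y=2r(2r+2q+M-2)\tR^{2r-2}y=0.\]
Let $a\in W$ be an even unit vector. The elements $\partial_a^{2r}$ and $\tR^{2r}$ have opposite extreme weights in the simple $SL_2$-modules of dimension $2r+1$ which they generate. Pairing these modules gives an invariant
\[\rho(X)=\sum_{j=0}^{2r}D_j\,(\ad\tL)^j(\tR^{2r}),\qquad D_0=\partial_a^{2r},\]
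for some $X\in\cU$. Each $(\ad\tL)^j(\tR^{2r})$ kills $F$, so $\pi_r(X)=0$ and $X$ kills $\cU\eta$. On the other hand the terms with $j\ge1$ kill $y$, so $\rho(X)y=\partial_a^{2r}\tR^{2r}y=(2r)!\,y$. Thus $X$ acts on $\cL_q$ both as zero and as a non-zero operator. This contradiction proves that $\kappa=\kappa_r$.
\end{proof}

\end{document}
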